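\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\rto}{\dashrightarrow}

\title[Isotrivially connected varieties]{Isotrivially connected varieties, varieties dominated by products of curves and their fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fundamental groups, products of curves, Shafarevich maps}
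\subjclass[2020]{14F35, 14J29, 32Q30}

\begin{document}

\begin{abstract}
A smooth complex projective variety $X$ is \emph{isotrivially connected} if two general points of $X$ are joined by a chain of images of curves taken from a fixed countable set. Examples are the rationally connected varieties and the varieties rationally dominated by a product of curves, in particular the resolutions of all finite quotients of such products, mixed or unmixed.

We prove that a finite \'etale cover of $X$ has a morphism to a product of curves and an abelian variety which is an isomorphism on fundamental groups. So $\pi_1(X)$ is virtually a product of surface groups, and the universal cover of $X$ is holomorphically convex. Conversely, every projective group which is virtually a product of surface groups comes from a variety dominated by a product of curves. This determines all the fundamental groups of these varieties.
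\end{abstract}
\maketitle

\section*{Introduction}

A classical theorem of Serre \cite{Ser59} says that a smooth complex projective variety dominated by a product of projective lines is simply connected. Campana \cite{Cam91} and Koll\'ar, Miyaoka and Mori \cite{KMM} found that much less is needed: it suffices that two general points be joined by a chain of rational curves. Grothendieck asked whether, allowing any genus, every variety is dominated by a product of curves. Serre answered in the negative, and Schoen later gave Hodge theoretic obstructions (see \cite{Sch96}).

Products of curves are nevertheless a main source of surfaces of general type with small invariants, and the surfaces so obtained are told apart by their fundamental groups (see \cite{Survey}). Bauer, Catanese, Grunewald and Pignatelli \cite{BCGP} proved a structure theorem for these groups. If a finite group $G$ acts diagonally on $C_1\times\dots\times C_n$, and faithfully on each factor, then the fundamental group of the quotient contains a product of $n$ surface groups with finite index. Dedieu and Perroni \cite{DP} removed the faithfulness, and Aguilar \cite{Agu} extended the result to open curves.

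All these theorems concern diagonal actions. For quasi-\'etale actions which exchange the two factors of $C\times C$, Frapporti \cite{Fra} gave a presentation of the fundamental group. With it he found a numerical Campedelli surface whose topological fundamental group is $\bbZ_4$. We know of no structure theorem for non free actions permuting the factors, nor for rational maps from a product of curves which are not Galois.

In this paper we determine all the fundamental groups that can be obtained from products of curves, in any dimension and by any dominant rational map. As for rational curves, only chains matter. We say that $X$ is \emph{isotrivially connected} if two general points lie on a connected curve whose components are images of curves from a fixed countable set (Definition \ref{ic}). One may take, for instance, the set of all curves defined over $\overline{\bbQ}$. We write $\Pi_g$ for the fundamental group of a curve of genus $g$.

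\begin{thm2}
Let $X$ be an isotrivially connected smooth complex projective variety, for example one dominated by a product of curves. Then there are a finite \'etale cover $X'\to X$, curves $B_1,\dots,B_k$ of genera $g_j\ge2$, an abelian variety $A$ of dimension $r$ (with $k,r\geq 0$), and a morphism
$$X'\longrightarrow B_1\times\dots\times B_k\times A$$
inducing an isomorphism $\pi_1(X')\cong\Pi_{g_1}\times\dots\times\Pi_{g_k}\times\bbZ^{2r}$.

Conversely, if the fundamental group of a smooth projective variety has a finite index subgroup of this form, then it is the fundamental group of a smooth projective variety dominated by a product of curves.
\end{thm2}

In particular $\pi_1(X)$ is linear and residually finite, so it equals the algebraic fundamental group whenever the latter is finite. For arbitrary projective varieties both properties fail (\cite{Tol}, \cite{HW}). Moreover the universal cover of $X$ is holomorphically convex, which answers the question of Shafarevich for this class. The hypothesis cannot be weakened to allow curves with one modulus (Remark \ref{sharp}).

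The theorem gives no bound for the degree of $X'\to X$. Thus it does not decide which finite groups occur for surfaces with prescribed $p_g$ and $K^2$.

Our main tool is the Shafarevich map of Campana \cite{Cam94} and Koll\'ar \cite{Kol93}. We use it twice at each step of an induction, once for each factor of a family $C\times Y\rto X$. The closest result on chains that we know is Campana's theorem \cite{Cam98}: a variety connected by subvarieties with virtually abelian fundamental group has virtually abelian fundamental group. His proof also combines successive fibrations with Hodge theory. Commuting subgroups are used to study domination by products in \cite{KL}, and the proof of the converse adapts a device of Serre \cite{Ser58}.

Section \ref{Notation} fixes the notation. In Section \ref{conn} we introduce isotrivially connected varieties and produce families of curves on them. In Section \ref{fibr} we construct fibrations contracting such families. Section \ref{Pi1} contains the structure theorem for the fundamental group. In Section \ref{class} we complete the proof of the main theorem and return to mixed surfaces.

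\section{Notation}\label{Notation}

Varieties are irreducible and defined over $\bbC$. Abstract curves are smooth and projective. A \emph{cover} is a connected finite \'etale cover. A \emph{very general} point is one outside a countable union of proper closed subsets. A group is \emph{projective} if it is the fundamental group of a smooth projective variety.

\begin{defi}
A group is \emph{standard} if it is isomorphic to $\Pi_{g_1}\times\dots\times\Pi_{g_k}\times\bbZ^d$, with $k,d\ge0$ and $g_j\ge2$. It is \emph{virtually standard} if it has a standard subgroup of finite index.
\end{defi}

A finite index subgroup of a standard group contains a product of finite index subgroups of the factors, so it is virtually standard. We shall use the following facts.

\begin{enumerate}
\item[(F1)] If $V$ is smooth and $V^0\subset V$ is a dense Zariski open set, then $\pi_1(V^0)\to\pi_1(V)$ is surjective. It is bijective if the complement has codimension at least $2$. Hence a rational map from a smooth variety to a projective one induces a homomorphism of fundamental groups. This is compatible with restriction to smooth subvarieties meeting its domain.
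\item[(F2)] For a dominant morphism $V\to W$ of normal varieties, the image of $\pi_1(V)$ has finite index in $\pi_1(W)$ (see \cite[\S2]{Kol93}).
\item[(F3)] Let $f\colon X\to B$ be a morphism with connected fibres from a smooth projective variety onto a curve, with general fibre $F$. The quotient of $\pi_1(X)$ by the image of $\pi_1(F)$ is the orbifold fundamental group of $B$ defined by the multiple fibres (\cite[\S4]{Cat03}). So it is finite or contains some $\Pi_g$ with finite index. If it is infinite and torsion free, it equals $\pi_1(B)$.
\item[(F4)] If $X$ is smooth projective and $g\ge2$, a surjection $\pi_1(X)\to\Pi_g$ with finitely generated kernel is induced by a morphism with connected fibres onto a curve of genus $g$ (\cite[\S4]{Cat03}).
\item[(F5)] If a finite group $G$ acting on a smooth variety $V$ is generated by elements with fixed points, then $\pi_1(V)\to\pi_1(V/G)$ is surjective (\cite{Arm68}).
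\end{enumerate}

\section{On isotrivially connected varieties}\label{conn}

From now on $X$ is a smooth projective variety.

\begin{defi}\label{ic}
$X$ is \emph{isotrivially connected} if there are a countable set $\cC$ of curves and a dense Zariski open set $U\subset X$ with the following property. Any two distinct points of $U$ lie on a connected projective curve in $X$, each irreducible component of which is the image of a member of $\cC$.
\end{defi}

The components of the chain are not required to pass through general points of $X$.

\begin{prop}\label{dpc}
If there is a dominant rational map $\varphi\colon C_1\times\dots\times C_m\rto X$, then $X$ is isotrivially connected.
\end{prop}

\begin{proof}
Let $D$ be the domain of $\varphi$. Take $\cC=\{C_1,\dots,C_m\}$ and a dense open set $U\subset\varphi(D)$. Given $p\in D$, consider the points $q$ such that
$$(q_1,\dots,q_j,p_{j+1},\dots,p_m)\in D\qquad\text{for } 0\le j\le m.$$
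They form an open set, which contains $p$. Two consecutive points of this sequence lie on a copy of some $C_j$, and the restriction of $\varphi$ to that copy extends to a morphism. So $\varphi(p)$ is joined to $\varphi(q)$. Given $p,p'\in D$, a general $q$ works for both.
\end{proof}

\begin{defi}
A \emph{fibration} of $X$ is a dominant rational map $f\colon X\rto T$ which restricts to a smooth proper morphism with connected fibres $X^0\to T^0$ between smooth dense open subsets. By a \emph{fibre} we mean a fibre over $T^0$.

The image $N_f\subset\pi_1(X)$ of the fundamental group of a fibre is normal and independent of the fibre, by (F1) and the homotopy sequence of $X^0\to T^0$. We set
$$\Gamma_f:=\pi_1(X)/N_f .$$
\end{defi}

\begin{rem}\label{lift}
The group $\Gamma_f$ is a quotient of $\pi_1(T^0)$. A finite index subgroup $H\subset\Gamma_f$ therefore defines covers of $X$ and of $T^0$. The map $f$ lifts to a fibration $f'$ between them, with the same fibres and with $\Gamma_{f'}=H$.

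A fibration over a curve is a morphism. Indeed a point of indeterminacy would lie in the closure of every fibre, while the fibres are compact subsets of $X^0$.
\end{rem}

\begin{defi}
A \emph{transversal family} for $f$ is a rational map $\varphi\colon C\times Y\rto X$ whose image meets $X^0$, such that $f\circ\varphi$ is dominant and is non constant on the general curve $C\times\{y\}$. Here $C$ is a curve and $Y$ is a smooth projective variety, possibly a point.
\end{defi}

The map $\varphi$ itself need not be dominant.

\begin{prop}\label{transv}
Let $X$ be a cover of an isotrivially connected variety $X_0$. Then every fibration $f\colon X\rto T$ with $\dim T>0$ has a transversal family.
\end{prop}

\begin{proof}
Let $p\colon X\to X_0$ be the cover, and let $\cC$ and $U\subset X_0$ be as in Definition \ref{ic}. The set $\cC'$ of all covers of members of $\cC$ is countable.

Let $F$ be a fibre containing a point $x\in p^{-1}(U)$. Join $p(x)$ to a point of $U\setminus p(F)$ by a curve as in the definition. Let $E$ be the connected component through $x$ of its preimage. The irreducible components of $E$ are images of members of $\cC'$. Since $E$ is connected, meets $F$ and is not contained in $F$, one of them meets $F$ and is not contained in it. We get a morphism $v\colon C\to X$, with $C\in\cC'$, whose image meets $F$ and such that $f\circ v$ is not constant.

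The morphisms $v$ whose image meets $X^0$ and for which $f\circ v$ is not constant form an open subscheme of $\Hom(C,X)$. As $C$ varies in $\cC'$, these subschemes have countably many irreducible components $Y$, all quasi-projective. The images of the corresponding maps $C\times Y\rto T$ are constructible, and we have shown that together they cover a dense open subset of $T$. So one of these maps is dominant. We replace $Y$ by a smooth projective model.
\end{proof}

\section{Constructing fibrations}\label{fibr}

We recall the Shafarevich map attached to a quotient of the fundamental group.

\begin{thm}[{\cite[Theorem 4.1]{Kol93}, \cite{Cam94}}]\label{shaf}
Let $\rho\colon\pi_1(X)\to Q$ be a surjective homomorphism. There are a fibration $s\colon X\rto S$ and a countable union $D$ of proper closed subsets of $X$ with the following property. A closed subvariety $W\not\subset D$, with normalization $\overline W$, is contracted to a point by $s$ if and only if the image of $\pi_1(\overline W)$ in $Q$ is finite.
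\end{thm}

We call a fibre of $s$ \emph{good} if it is not contained in $D$. A very general fibre is good, and so $\rho(N_s)$ is finite.

\subsection{How to contract a family}

A transversal family may lie entirely in $D$. The next lemma shows that this does no harm.

\begin{lem}\label{good}
Let $v\colon V\to X$ be a morphism from a smooth variety, such that $\rho\circ v_*$ is trivial. If $v(V)$ meets a good fibre $F$ of $s$, then $v(V)\subset F$.
\end{lem}

\begin{proof}
Let $X^0\to S^0$ be the smooth proper part of $s$. Put $V^0=v^{-1}(X^0)$ and $W^0=V^0\times_{S^0}X^0$. The projection $W^0\to V^0$ is a fibre bundle with connected fibres, and it has the section $p\mapsto(p,v(p))$. So $\pi_1(W^0)$ is generated by the fundamental groups of a fibre and of the section. Its image in $Q$, through the second projection, is the finite group $\rho(N_s)$.

Let $W\subset X$ be the closure of the image of $W^0$. It contains $F$, so $W\not\subset D$. By (F2) applied to $W^0\to\overline W$, the image of $\pi_1(\overline W)$ in $Q$ is finite. Hence $s$ contracts $W$, that is, $W=F$. Finally $v(V)\subset W$.
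\end{proof}

\begin{prop}\label{contract}
Let $f\colon X\rto T$ be a fibration and let $V_1,V_2$ be smooth projective varieties. Let $\varphi\colon V_1\times V_2\rto X$ be a rational map whose image meets $X^0$, with $f\circ\varphi$ dominant. Assume that the image $M$ of $\pi_1(V_1)$ in $\Gamma_f$ is normal. Then there is a fibration $s\colon X\rto S$ such that:
\begin{itemize}
\item[i)] $s=t\circ f$ for a dominant rational map $t\colon T\rto S$;
\item[ii)] $s\circ\varphi$ is defined, is dominant, and factors through the projection to $V_2$;
\item[iii)] $\Gamma_s$ is the quotient of $\Gamma_f/M$ by a finite normal subgroup.
\end{itemize}
\end{prop}

\begin{proof}
Let $s$ be given by Theorem \ref{shaf} for $\rho\colon\pi_1(X)\to\Gamma_f/M$. A very general fibre of $f$ meets a good fibre of $s$, and by Lemma \ref{good} it is contained in it. This proves i) and the inclusion $N_f\subset N_s$.

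Let $(v_1,v_2)$ be a very general point. As $f\circ\varphi$ is dominant, $\varphi(v_1,v_2)$ lies on a very general fibre of $f$, hence on a good fibre $F$ of $s$. So $s\circ\varphi=t\circ f\circ\varphi$ is defined and dominant. We apply Lemma \ref{good} to the intersection of $V_1\times\{v_2\}$ with the domain of $\varphi$, and find that $\varphi$ maps it into $F$. This proves ii).

It also shows, by (F1), that the image of $\pi_1(V_1)$ lies in $N_s$. Therefore $\ker\rho\subset N_s$, and $\Gamma_s$ is the quotient of $\Gamma_f/M$ by the finite group $\rho(N_s)$.
\end{proof}

\section{The fundamental group}\label{Pi1}

The following statement is suited to induction. For $f=\mathrm{id}_X$ it describes $\pi_1(X)$.

\begin{thm}\label{ThmPi1}
Let $X$ be a cover of an isotrivially connected variety and let $f\colon X\rto T$ be a fibration. Then $\Gamma_f$ is virtually standard.
\end{thm}

The proof rests on three lemmas. The first is a form of the cohomological goodness of surface groups, which is also used in \cite{BCGP}.

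\begin{lem}\label{groups}
\
\begin{itemize}
\item[a)] Let $1\to Z\to E\to\Pi\to1$ be a central extension with $\Pi$ standard, whose class has finite order. Then it splits over a standard subgroup of finite index in $\Pi$. If moreover $Z$ is finitely generated, $E$ is virtually standard.
\item[b)] If $N$ is a finite normal subgroup of $E$ and $E/N$ is virtually standard, then $E$ is virtually standard.
\end{itemize}
\end{lem}

\begin{proof}
a) Since $H_1(\Pi,\bbZ)$ is free, the class of the extension is an element
\begin{equation}\label{uct}
e\in H^2(\Pi,Z)=\Hom(H_2(\Pi,\bbZ),Z).
\end{equation}
Let $n\ge1$ be such that $ne=0$, and let $\Pi'$ be the kernel of $\Pi\to H_1(\Pi,\bbZ/n\bbZ)$. It is the product of the corresponding kernels for the factors $\Pi_g$ and $\bbZ$ of $\Pi$, so it is standard. For each factor, the maps induced by the inclusion on $H_1$ and on $H_2$ are divisible by $n$. By the K\"unneth formula, $H_2(\Pi',\bbZ)$ maps into $nH_2(\Pi,\bbZ)$. Thus $e$ restricts to zero, and the preimage of $\Pi'$ in $E$ is $Z\times\Pi'$.

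b) The centralizer of $N$ has finite index in $E$. It contains a finite index subgroup which is a central extension of a standard group by a finite group. Now apply a).
\end{proof}

Let $\varphi\colon C\times Y\rto X$ be a transversal family for a fibration $f$ of any smooth projective variety $X$. We denote by $K$ and $L$ the images of $\pi_1(C)$ and $\pi_1(Y)$ in $\Gamma_f$. They commute. By (F2) and Remark \ref{lift}, $KL$ has finite index in $\Gamma_f$.

By \emph{passing to covers} we mean the following operation. We replace $C$ and $Y$ by covers, which replaces $K$ and $L$ by prescribed subgroups of finite index. Then we replace $X$ by the cover defined by the new group $KL$. Both $f$ and $\varphi$ lift, the family stays transversal, and $\dim T$ does not change. Afterwards
\begin{equation}\label{KL}
\Gamma_f=KL,\qquad K,L\triangleleft\Gamma_f,\qquad Z:=K\cap L\ \text{ is central.}
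\end{equation}

\begin{lem}\label{split}
After passing to covers, $Z$ is finitely generated and there is a subgroup $\Sigma\cong\Pi_g$ of $K$, with $g\ge0$, such that
\begin{equation}\label{dec}
K=\Sigma\times Z,\qquad \Gamma_f=\Sigma\times L.
\end{equation}
\end{lem}

\begin{proof}
We assume (\ref{KL}) and set $Q:=\Gamma_f/L=K/Z$. We shall only replace $K$ by preimages of finite index subgroups of $Q$, which does not affect $L$ and $Z$.

Apply Proposition \ref{contract} with $V_1=Y$ and $V_2=C$. The base $S$ of the resulting fibration $s$ is dominated by $C$, so we may assume that it is a point or a curve. By (F3), $\Gamma_s$ is virtually standard, and by Lemma \ref{groups}\,b) so is $Q$. In particular $Q$ is finitely presented. Since $K$ is finitely generated and $Z$ is central, $Z$ is finitely generated.

If $Q$ is finite, we replace $K$ by $Z$ and take $\Sigma=1$.

Suppose that $Q$ is infinite, so that $S$ is a curve. Let $Q'\subset Q$ be a torsion free subgroup of finite index. It maps isomorphically onto a finite index subgroup $H\subset\Gamma_s$. By Remark \ref{lift} and (F3), on the cover of $X$ defined by $H$ the map $s$ lifts to a morphism onto a curve $B$ with $\pi_1(B)=H$. We pass to covers so that $Q=Q'$. The new $X$ maps to $B$, and we have a central extension
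$$1\longrightarrow Z\longrightarrow K\longrightarrow\pi_1(B)\longrightarrow1 .$$
The composition $\pi_1(C)\to K\to\pi_1(B)$ is induced by the morphism $C\times\{y\}\to X\to B$, for general $y$. By Proposition \ref{contract}\,ii) this morphism has positive degree $d$.

The pull back of the extension to $\pi_1(C)$ splits. So its class vanishes on $d\,H_2(B,\bbZ)$, and it has finite order by (\ref{uct}). By Lemma \ref{groups}\,a), after passing to covers once more, the extension has a section. Let $\Sigma$ be its image. Then $K=\Sigma\times Z$. Moreover $\Sigma$ commutes with $L$ and $\Sigma\cap L=\Sigma\cap Z=1$.
\end{proof}

It remains to control the extension of $L/Z$ by $Z$. Group theory alone does not exclude that $L$ is a Heisenberg group, and some Heisenberg groups are projective \cite{CT}. Here we use that $Z$ is carried by a compact curve.

\begin{lem}\label{hodge}
In the situation of Lemma \ref{split}, assume that $\Pi:=L/Z$ is standard. Then the class $e$ of the extension $1\to Z\to L\to\Pi\to1$ has finite order.
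\end{lem}

\begin{proof}
Since $Z$ is finitely generated, by (\ref{uct}) it suffices to prove that $\lambda_*e=0$ for every homomorphism $\lambda\colon Z\to\bbR$. This holds if $\lambda$ extends to a homomorphism $L\to\bbR$. We construct such an extension.

The space $H^2(\Pi,\bbR)$ is spanned by cup products of classes of degree one. So there are $a_i,b_i\in\Hom(\Pi,\bbR)$ such that the push out of our extension along $\lambda$ is the set $\bbR\times\Pi$ with the product
$$(t,x)(t',x')=\Big(t+t'+\sum_i a_i(x)b_i(x'),\,xx'\Big).$$
Consider the composition
$$\pi_1(X)\longrightarrow\Gamma_f=\Sigma\times L\longrightarrow L\longrightarrow\bbR\times\Pi .$$
Its first coordinate is a function $\mu\colon\pi_1(X)\to\bbR$ satisfying
\begin{equation}\label{cocycle}
\mu(\gamma\delta)=\mu(\gamma)+\mu(\delta)+\sum_i a_i(\gamma)b_i(\delta).
\end{equation}
If $\gamma$ maps to $z\in Z\subset\Gamma_f$, then $\mu(\gamma)=\lambda(z)$. We take as base point $x_0=\varphi(c,y)$, with $(c,y)$ general, and we denote by $F$ the fibre of $f$ through $x_0$.

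We now build a second solution of (\ref{cocycle}), as an iterated integral in the sense of K.-T. Chen. Let $\alpha_i,\beta_i$ be the real parts of holomorphic $1$-forms on $X$ whose periods are $a_i,b_i$. By (\ref{cocycle}), $\sum a_i\cup b_i=0$ in $H^2(\pi_1(X),\bbR)$, so the form $\sum\alpha_i\wedge\beta_i$ is exact. It is also $d^c$-closed. By the $dd^c$-lemma \cite{DGMS} there is a real function $u$ on $X$ with
$$\sum_i\alpha_i\wedge\beta_i=dd^cu .$$
On the universal cover $(\widetilde X,\tilde x_0)$, let $A_i$ be the primitive of $\alpha_i$ vanishing at $\tilde x_0$. The form $\theta:=\sum A_i\beta_i-d^cu$ is closed, and $\gamma^*\theta=\theta+\sum a_i(\gamma)\beta_i$ for $\gamma\in\pi_1(X)$. Therefore
$$\nu(\gamma):=\int_{\tilde x_0}^{\gamma\tilde x_0}\theta$$
also satisfies (\ref{cocycle}), and $\chi:=\mu-\nu$ is a homomorphism $\pi_1(X)\to\bbR$.

Let $v\colon V\to X$ be either the inclusion of $F$ or the morphism $C\times\{y\}\to X$. In both cases $\pi_1(V)$ has trivial image in $\Pi$. So $v^*\alpha_i$ and $v^*\beta_i$ are real parts of holomorphic forms on the projective manifold $V$ and have no periods; hence they vanish. Then $v^*u$ is pluriharmonic, and so constant. It follows that $\theta$ vanishes along the lifts of loops of $V$, that is, $\nu=0$ on $v_*\pi_1(V)$.

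For $V=F$ this shows that $\chi$ vanishes on $N_f$, so it descends to $\Gamma_f$. Every $z\in Z\subset K$ is represented by a loop of $C\times\{y\}$, so $\chi(z)=\lambda(z)$. Thus $\chi|_L$ extends $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPi1}]
We argue by induction on $\dim T$, for all covers at once. If $\dim T=0$, then $\Gamma_f=1$.

Let $\dim T>0$. By Proposition \ref{transv} there is a transversal family $\varphi\colon C\times Y\rto X$. Passing to covers replaces $\Gamma_f$ by a subgroup of finite index, so we may assume the conclusion of Lemma \ref{split}.

Apply Proposition \ref{contract}, now with $V_1=C$ and $V_2=Y$. We get a fibration $s=t\circ f\colon X\rto S$. The images in $T$ of the general curves $C\times\{y\}$ are curves, they sweep out a dense subset of $T$, and $t$ contracts them. Hence $\dim S<\dim T$, and $\Gamma_s$ is virtually standard by induction. By Proposition \ref{contract}\,iii) and Lemma \ref{groups}\,b), the group $\Gamma_f/K=L/Z$ is virtually standard too.

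We pass to covers, replacing $L$ by the preimage of a standard finite index subgroup of $L/Z$. This preserves $K$, $Z$ and (\ref{dec}). By Lemma \ref{hodge} and Lemma \ref{groups}\,a), $L$ is virtually standard. Hence so is $\Gamma_f=\Sigma\times L$.
\end{proof}

\section{The classification of the groups}\label{class}

We can now give the full statement.

\begin{thm}\label{main}
For a group $\Gamma$ the following are equivalent:
\begin{itemize}
\item[i)] $\Gamma$ is the fundamental group of a smooth projective variety dominated by a product of curves;
\item[ii)] $\Gamma$ is the fundamental group of an isotrivially connected variety;
\item[iii)] $\Gamma$ is projective and virtually standard.
\end{itemize}
Moreover, an isotrivially connected variety $X$ has a cover $X'$ with a morphism $h\colon X'\to P=B_1\times\dots\times B_k\times A$ which is an isomorphism on fundamental groups. Here the $B_j$ are curves of genus at least $2$ and $A$ is an abelian variety.
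\end{thm}

Proposition \ref{dpc} gives i) $\Rightarrow$ ii), and Theorem \ref{ThmPi1} gives ii) $\Rightarrow$ iii). The rest is proved in \ref{map} and \ref{real} below. First we draw some consequences for an isotrivially connected $X$.

\begin{rem}
Virtually standard groups are linear and residually finite. So $\pi_1(X)$ injects into the algebraic fundamental group, and the two agree if the latter is finite.
\end{rem}

\begin{rem}
The universal cover of $X$ is $X'\times_P\widetilde P$. It is proper over $\widetilde P$, which is the product of a polydisc and a vector space, hence Stein. Therefore it is holomorphically convex.
\end{rem}

\begin{rem}
If $X$ is aspherical, then $h$ is a homotopy equivalence. So it has degree one and contracts no curve, and it is an isomorphism. Thus an aspherical smooth projective variety is dominated by a product of curves if and only if it has a cover of the form $B_1\times\dots\times B_k\times A$.
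\end{rem}

\begin{rem}\label{sharp}
Let $X$ be any smooth projective surface containing uncountably many curves with the same normalization $C$. Two of them come from the same irreducible component of $\Hom(C,X)$. Joining them by a curve in that component, we see that $X$ is dominated by a product of two curves, so the theorem applies.

On the other hand, any two points of any surface are joined by two members of a fixed pencil of hyperplane sections. Hence every projective group occurs once the curves are allowed one modulus.
\end{rem}

\subsection{The map to a product}\label{map}

\begin{prop}\label{equiv}
Let $M$ be a smooth projective variety with $\pi_1(M)$ virtually standard. There are a Galois cover $M'\to M$ with group $G$, an action of $G$ on a product $P=B_1\times\dots\times B_k\times A$ as above, and an equivariant morphism $h\colon M'\to P$, such that $h_*$ is injective on $\pi_1(M')$ with image of finite index.
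\end{prop}

\begin{proof}
Let $\Gamma'$ be a normal subgroup of finite index of $\pi_1(M)$ contained in a standard subgroup $\Pi_{g_1}\times\dots\times\Pi_{g_k}\times\bbZ^d$, and let $M'$ be the corresponding cover. Put $\Lambda_j=\Gamma'\cap\Pi_{g_j}$ and $\Lambda=\Gamma'\cap\bbZ^d$. The projections $p_j\colon\Gamma'\to\Pi_{g_j}$ have finitely generated kernel and image of finite index. By (F4) they are induced by morphisms $f_j\colon M'\to B_j$ with connected fibres, where $\pi_1(B_j)=p_j(\Gamma')$.

We claim that $G$ permutes the $f_j$. Let $\sigma\in G$ and let $p\colon\Gamma'\to\pi_1(B_i)$ be induced by $f_i\circ\sigma$. A non trivial normal subgroup of $\pi_1(B_i)$ has trivial centralizer. So $p(\Lambda)=1$, and therefore $p(\Lambda_j)\neq1$ for some $j$. Since $\ker p_j$ commutes with $\Lambda_j$, we get $\ker p_j\subset\ker p$. The quotient is a finitely generated normal subgroup of infinite index in $\pi_1(B_j)$, so it is trivial.

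A morphism from a curve to $B_i$ or $B_j$ is constant exactly when it is trivial on fundamental groups. Hence $f_i\circ\sigma$ and $f_j$ contract the same curves, and they differ by a unique isomorphism $B_j\to B_i$. These isomorphisms define an action of $G$ on $B=\prod B_j$ for which $(f_1,\dots,f_k)$ is equivariant.

The subgroup $\Lambda_1\times\dots\times\Lambda_k\times\Lambda$ is normal of finite index in $\Gamma'$. Taking coinvariants in its rational homology, we obtain an exact sequence
$$0\longrightarrow\Lambda\otimes\bbQ\longrightarrow H_1(M',\bbQ)\longrightarrow H_1(B,\bbQ)\longrightarrow0 .$$
Let $A_0$ be the identity component of the kernel of $\Alb(M')\to\Alb(B)$, and let $A_1$ be its orthogonal complement for a $G$-invariant polarization. The affine action of $G$ on $\Alb(M')$ descends to $A:=\Alb(M')/A_1$. By the exact sequence, $\Lambda$ embeds in $\pi_1(A)$ with finite index.

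Let $h\colon M'\to B\times A$ be the product map. The homomorphism $\Gamma'\to\pi_1(B)$ has kernel $\Lambda$ and image of finite index, so $h_*$ has the required properties.
\end{proof}

The image of $h_*$ contains a product of finite index subgroups of the $\pi_1(B_j)$ and of $\pi_1(A)$. Taking the corresponding covers of $P$ and $M'$ proves the last assertion of Theorem \ref{main}.

\subsection{Realizing the groups}\label{real}

\begin{lem}\label{free}
Every finite group $G$ acts freely on a simply connected smooth projective variety $W$ dominated by a product of curves.
\end{lem}

\begin{proof}
First let $G$ be cyclic of order $n\ge2$, and let $\zeta$ be a primitive $n$-th root of unity. Let $C$ be the curve
$$y^n=\frac{x^n-1}{x^n-2},$$
with the automorphisms $\alpha(x,y)=(x,\zeta y)$ and $\beta(x,y)=(\zeta x,y)$. Then $C/\langle\alpha\rangle\cong\bbP^1$, and $\alpha$ fixes $p=(1,0)$. If $j\not\equiv0\pmod n$, a fixed point of $\alpha^i\beta^j$ lies over $x=0$ or $x=\infty$. There $y\ne0,\infty$, so $i\equiv0$.

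Consider the commuting automorphisms $a=(\alpha,\alpha)$ and $b=(\beta,\alpha\beta)$ of $C\times C$. For $j\not\equiv0$, the element $a^ib^j=(\alpha^i\beta^j,\alpha^{i+j}\beta^j)$ has no fixed point. So $\langle b\rangle$ acts freely on $(C\times C)/\langle a\rangle$, and on its minimal resolution $S_n$.

By (F5), the fundamental group of $(C\times C)/\langle a\rangle$ is generated by loops of $C\times\{p\}$ and $\{p\}\times C$. Both curves map to the quotient through $\bbP^1$, so this group is trivial. Resolving quotient singularities of a surface does not change the fundamental group. Hence $S_n$ is simply connected.

Now let $G$ be arbitrary. Each non trivial cyclic subgroup $H\subset G$ acts freely on $S_{|H|}$. We set
$$W_H=\{w\colon G\to S_{|H|}\mid w(\eta x)=\eta\,w(x)\text{ for all }\eta\in H\}\cong (S_{|H|})^{[G:H]},$$
with the action $(\sigma w)(x)=w(x\sigma)$ of $G$. A generator $\eta$ of $H$ has no fixed point on $W_H$, since $\eta w=w$ implies $\eta\,w(1)=w(1)$. So $G$ acts freely on $W=\prod_HW_H$.
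\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, iii) $\Rightarrow$ i)]
Let $\Gamma=\pi_1(M)$ and let $h\colon M'\to P$ be as in Proposition \ref{equiv}. Let $P'\to P$ be the cover defined by the image of $h_*$. Then $h$ lifts to a morphism $h'\colon M'\to P'$ which is an isomorphism on fundamental groups. Since $h$ is equivariant, each $\sigma\in G$ has a unique lift to $P'$ with $\sigma\circ h'=h'\circ\sigma$. These lifts form an action of $G$.

Let $W$ be as in Lemma \ref{free}, and consider
$$M\longleftarrow(M'\times W)/G\longrightarrow X:=(P'\times W)/G .$$
Both diagonal actions are free, so $X$ is smooth and projective. The left map is a fibre bundle with simply connected fibre $W$. The right map is an isomorphism on fundamental groups, because $h'\times\mathrm{id}_W$ is. So $\pi_1(X)\cong\Gamma$.

Finally, $P'$ is covered by a product of curves and an abelian variety, and an abelian variety is dominated by a power of a generating curve. Hence $X$ is dominated by a product of curves.
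\end{proof}

\subsection{Mixed surfaces}

For the surfaces of \cite{Fra} the finite index subgroup can be read from the group action. Let a finite group $G$ act faithfully on $C\times C$, with $g(C)\ge2$, exchanging the factors. Let $G^0$ be the index two subgroup preserving them, and let $X=(C\times C)/G$. Let $G_1\triangleleft G$ be generated by the elements with a fixed point, and let $G_1^0=G_1\cap G^0$ act on $C$ through the first factor.

If $G_1\subset G^0$, then $(C\times C)/G^0\to X$ is \'etale and we are back to the diagonal case. Otherwise the following holds.

\begin{prop}
If $G_1\not\subset G^0$, then $\pi_1(X)$ has an abelian normal subgroup of rank $2g(C/G_1^0)$ with quotient $G/G_1$. In particular $\pi_1(X)$ is finite if and only if $C/G_1^0\cong\bbP^1$.
\end{prop}

\begin{proof}
The group $G/G_1$ acts freely on $X_1=(C\times C)/G_1$, with quotient $X$. Choose as base point of $C\times C$ a point fixed by some $\sigma\in G_1\setminus G^0$. By (F5), the two factors of $\pi_1(C\times C)$ generate $\pi_1(X_1)$. They commute, and they have the same image because $\sigma$ exchanges them. So $\pi_1(X_1)$ is abelian. Its rank is
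$$\dim H^1(C\times C,\bbQ)^{G_1}=\dim H^1(C,\bbQ)^{G_1^0}=2g(C/G_1^0).\qedhere$$
\end{proof}

This applies to the surfaces of \cite{Fra} with a point of type $A_3$, among them the Campedelli surface with group $\bbZ_4$. It also gives rank $2g$ for the symmetric square of a curve of genus $g$. So, unlike in the diagonal case, the rank of the abelian factor is not bounded by the dimension.

\end{document}
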